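# Higher extensions and ordinary parts of admissible representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a $p$-adic reductive group and $A$ a finite local ring of residue characteristic $p$. Higher extensions between admissible $A$-representations of $G$ can be computed among smooth representations or among locally admissible ones. The two computations were known to agree for $\mathrm{GL}_2(\mathbb Q_p)$ and $\mathrm{SL}_2(\mathbb Q_p)$. We prove that they agree in all degrees for every group of semisimple rank one over every finite extension $F$ of $\mathbb Q_p$, in particular for $\mathrm{GL}_2(F)$.

We deduce Emerton's conjecture on derived ordinary parts in degree one, for groups of arbitrary rank and parabolic subgroups whose Levi factor has semisimple rank at most one.

**Contents**

1. Introduction
2. Notation and preliminaries
3. Extensions in semisimple rank one
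4. Ordinary parts in arbitrary rank
5. Summary and comparison table

## 1. Introduction

1.1. Let $F$ be a finite extension of $\mathbb Q_p$ and $G$ the group of $F$-points of a connected reductive $F$-group. Ranks are taken relative to $F$. Let $A$ be a finite commutative local ring of residue characteristic $p$. We consider the categories
$$\mathcal A(G)\subset\mathcal L(G)\subset\mathcal S(G)$$
of admissible, locally admissible and smooth $A$-representations of $G$. A smooth representation is locally admissible if it is the union of its admissible subrepresentations.

The category $\mathcal A(G)$ generally lacks injective objects, and Emerton introduced $\mathcal L(G)$ in order to derive the functor of ordinary parts [Em1, Em2]. Compact induction and group cohomology, on the other hand, lead to $\mathcal S(G)$. The question whether the two categories give the same extension groups goes back to [Em2, §3.7].

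1.2. Paškūnas answered this question positively for $\mathrm{GL}_2(\mathbb Q_p)$ with a fixed central character [Pa, Prop. 5.16]. Kozioł adapted his argument to $\mathrm{SL}_2(\mathbb Q_p)$ for $p\ge5$ [Ko2, §3]. Both proofs use that the proper quotients of a compactly induced weight are admissible. This is special to $\mathbb Q_p$: for $F\neq\mathbb Q_p$, supersingular representations of $\mathrm{GL}_2(F)$ are not even finitely presented [Sc, Wu]. We show that the comparison holds nevertheless.

**Theorem 1.** *Suppose that $G$ has semisimple rank at most one. For $\tau$ locally admissible and $\pi$ admissible, the natural map*
$$\operatorname{Ext}^i_{\mathcal L(G)}(\tau,\pi)\longrightarrow\operatorname{Ext}^i_{\mathcal S(G)}(\tau,\pi)$$
*is bijective for all $i\geq0$. When $A$ is a field, the same holds for the groups $G\times\mathrm{GL}_2(\mathbb Q_p)^r$.*

There is no condition on $p$, on $F$, or on the action of the centre. We also compare with the Yoneda extension groups of admissible representations. Let $\mathcal A^{\rm f}(G)$ be the category of admissible representations on which a cocompact subgroup of the centre acts trivially. It contains every admissible representation that is finitely generated or has a central character. It equals $\mathcal A(G)$ when $G$ is semisimple.

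**Theorem 2.** *Suppose that $G$ has semisimple rank at most one. Then the natural functor $D^b(\mathcal A^{\rm f}(G))\to D^b(\mathcal S(G))$ is fully faithful. Its essential image consists of the complexes with cohomology in $\mathcal A^{\rm f}(G)$.*

These theorems answer Questions 1 and 2 of §3.2. An analogue for Banach representations is given in Proposition 3.5.

1.3. Let $G$ have arbitrary rank, and let $P=MN$ be a parabolic subgroup with opposite $\overline P$. The functor $\operatorname{Ind}_{\overline P}^G:\mathcal L(M)\to\mathcal L(G)$ has a right adjoint $\operatorname{Ord}_P$. We write $R^i\operatorname{Ord}_P$ for its derived functors on $\mathcal L(G)$.

Emerton constructed a $\delta$-functor $H^\bullet\operatorname{Ord}_P$ from the cohomology of a compact open subgroup of $N$. He conjectured that the canonical maps
$$R^i\operatorname{Ord}_P\longrightarrow H^i\operatorname{Ord}_P\tag{1.1}$$
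are isomorphisms [Em2, Conj. 3.7.2].

The conjecture was proved for $\mathrm{GL}_2(F)$ by Emerton and Paškūnas [EP]. Further groups of semisimple rank one are treated in [Ko1, Appendix A]. Hoff, Meier and Spieß proved, for all $G$, the variant in which the derived functors are taken in $\mathcal S(G)$ [HMS]. Theorem 1 lets us pass from their variant to the original conjecture in degree one.

**Theorem 3.** *Suppose that $M$ has semisimple rank at most one, or that $A$ is a field and $M$ is the product of such a group with copies of $\mathrm{GL}_2(\mathbb Q_p)$. Then, on all of $\mathcal L(G)$, the map (1.1) is bijective for $i=1$ and injective for $i=2$.*

The theorem covers:

- the minimal parabolic subgroups of every $G$;
- all proper parabolic subgroups of groups of semisimple rank two;
- over a field, the parabolic subgroups of $\mathrm{GL}_n(\mathbb Q_p)$ with blocks of size at most two.

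We do not settle Emerton's conjecture in degrees $i\geq2$ in higher rank. Corollary 4.4 identifies the first remaining obstruction. We also make no claim in Theorem 1 when $\pi$ is only locally admissible.

1.4. The proofs concern the functor $\Gamma$ of locally admissible vectors. We show that admissible representations are $\Gamma$-acyclic. In degree one this holds for every group. In higher degrees we use the action on a tree, after dividing by a sequence of discrete central subgroups.

One step, Lemma 3.1, embeds an admissible representation in one that is injective on compact open subgroups. Such embeddings are due to Breuil and Paškūnas [BP] and to Emerton and Paškūnas [EP]; see also [HKV, §5]. We include a short proof of the version that we need.

## 2. Notation and preliminaries

In this section $G$ is any $p$-adic Lie group. Compact induction from an open subgroup is denoted by $\operatorname{ind}$. We abbreviate $\operatorname{Ext}_{\mathcal S(G)}$ to $\operatorname{Ext}_G$.

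### 2.1. Admissible representations

Let $L$ be a compact open subgroup of $G$. A smooth representation is admissible if and only if its Pontryagin dual is finitely generated over the noetherian ring $A[[L]]$. Consequently $\mathcal A(G)$ is closed under subquotients and extensions in $\mathcal S(G)$, and $\mathcal L(G)$ is closed under subquotients and direct sums [Em1, §2.2]. Both $\mathcal S(G)$ and $\mathcal L(G)$ have enough injectives [Em2, §2.1].

Put
$$\mathcal C_L=C^\infty\bigl(L,\operatorname{Hom}_{\mathbb Z}(A,\mathbb Q/\mathbb Z)\bigr),$$
the Pontryagin dual of $A[[L]]$. It is admissible, and it is injective in $\mathcal S(L)$. Every admissible representation of $L$ embeds in a finite power of $\mathcal C_L$. It therefore has a resolution by such powers, and its cohomology groups are finite. If $H\subset L$ is open, then
$$\mathcal C_L|_H\simeq\mathcal C_H^{[L:H]}.\tag{2.1}$$

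We will often use that a right adjoint of an exact functor preserves injectives.

### 2.2. The functor of locally admissible vectors

For $V\in\mathcal S(G)$, let $\Gamma V=\Gamma_GV$ be the sum of its admissible subrepresentations. The functor $\Gamma:\mathcal S(G)\to\mathcal L(G)$ is right adjoint to the inclusion. It is left exact and sends injectives of $\mathcal S(G)$ to injectives of $\mathcal L(G)$.

**Lemma 2.1.** *If $\pi$ is admissible, then $R^1\Gamma\pi=0$.*

*Proof.* Embed $\pi$ in an injective object $J$ of $\mathcal S(G)$. The inverse image in $J$ of an admissible subrepresentation of $J/\pi$ is an extension of admissible representations, hence is admissible. So $\Gamma J\to\Gamma(J/\pi)$ is surjective. ∎

We say that $G$ has **property (E)** if $R^i\Gamma\pi=0$ for all admissible $\pi$ and all $i\geq1$.

**Lemma 2.2.** *The following are equivalent.*

1. *The group $G$ has property (E).*
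2. *For every bounded below complex $J^\bullet$ of injectives of $\mathcal S(G)$ with admissible cohomology, the inclusion $\Gamma J^\bullet\to J^\bullet$ is a quasi-isomorphism.*
3. *The map $\operatorname{Ext}^i_{\mathcal L(G)}(\tau,\pi)\to\operatorname{Ext}^i_G(\tau,\pi)$ is bijective for all $i$, all locally admissible $\tau$ and all admissible $\pi$.*

*Proof.* Assume (1). The spectral sequence
$$R^a\Gamma\bigl(H^b(J^\bullet)\bigr)\Longrightarrow H^{a+b}(\Gamma J^\bullet)$$
is concentrated in $a=0$. Its edge map $H^b(\Gamma J^\bullet)\to\Gamma H^b(J^\bullet)=H^b(J^\bullet)$ is therefore bijective. This is (2).

Assume (2), and let $J^\bullet$ be an injective resolution of $\pi$ in $\mathcal S(G)$. Then $\Gamma J^\bullet$ is an injective resolution of $\pi$ in $\mathcal L(G)$. Since $\operatorname{Hom}_G(\tau,\Gamma J^\bullet)=\operatorname{Hom}_G(\tau,J^\bullet)$, we obtain (3).

Assume (3), and suppose that $j\geq1$ is minimal with $R^j\Gamma\pi\ne0$. The Grothendieck spectral sequence of $\operatorname{Hom}_G(\tau,\Gamma(-))$ gives an exact sequence
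$$\operatorname{Ext}^j_{\mathcal L(G)}(\tau,\pi)\to\operatorname{Ext}^j_G(\tau,\pi)\to\operatorname{Hom}_G(\tau,R^j\Gamma\pi)\to\operatorname{Ext}^{j+1}_{\mathcal L(G)}(\tau,\pi)\to\operatorname{Ext}^{j+1}_G(\tau,\pi).$$
The middle term vanishes by (3). Taking $\tau=R^j\Gamma\pi$ gives a contradiction. ∎

### 2.3. Discrete central subgroups

Let $C\simeq\mathbb Z^s$ be a discrete central subgroup of $G$, and put $C_n=\{c^{n!}:c\in C\}$. The cohomology of $C_n$ is computed by a finite Koszul complex, so it commutes with filtered colimits.

Let $W$ be an $A$-module on which $C_n$ acts trivially. Then $H^j(C_n,W)=\operatorname{Hom}(\bigwedge^jC_n,W)$. Since a power of $p$ vanishes in $A$, it follows that
$$\operatorname{res}:H^j(C_n,W)\to H^j(C_m,W)\quad\text{is zero for }j\geq1\text{ and }m\gg n.\tag{2.2}$$

**Lemma 2.3.** *If $J$ is injective in $\mathcal S(G)$, then $J^{C_n}$ is injective in $\mathcal S(G/C_n)$, and $H^j(C_n,J)=0$ for $j\geq1$.*

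*Proof.* The functor $(-)^{C_n}$ is right adjoint to inflation, which gives the first assertion.

Let $U$ be a compact open subgroup of $G$. The open subgroup $C_nU$ is the direct product $C_n\times U$. The functor $V\mapsto V^U$, with values in $A[C_n]$-modules, is right adjoint to the exact functor $\operatorname{ind}_{C_nU}^G$. Hence $J^U$ is an injective $A[C_n]$-module. The second assertion follows because $J=\varinjlim_UJ^U$. ∎

**Proposition 2.4.** *If every $G/C_n$ has property (E), then so does $G$.*

*Proof.* Let $\pi$ be admissible, with an injective resolution $J^\bullet$ in $\mathcal S(G)$. A vector of an admissible representation lies in a finite $C$-stable module, namely the invariants of a compact open subgroup. It is therefore fixed by some $C_n$. Thus
$$\Gamma_GJ^\bullet=\varinjlim_n\Gamma_{G/C_n}\bigl((J^\bullet)^{C_n}\bigr).$$

By Lemma 2.3, $(J^\bullet)^{C_n}$ is a complex of injectives of $\mathcal S(G/C_n)$ with cohomology $H^j(C_n,\pi)$. These representations are admissible. Indeed, the terms of the Koszul complex are finite powers of $\pi$, and its differentials are $G$-equivariant because $C$ is central. Lemma 2.2(2) now gives
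$$R^i\Gamma_G\pi=\varinjlim_nH^i(C_n,\pi),$$
with restriction as transition maps.

The representation $\pi$ is a filtered union of finite $A[C]$-modules, each fixed by some $C_n$. So the colimit vanishes for $i\geq1$ by (2.2). ∎

Note that $\pi$ itself need not be fixed by any $C_n$.

## 3. Extensions in semisimple rank one

### 3.1. Amalgams of compact groups

In this subsection $G$ is a $p$-adic Lie group of the form
$$G=G_0*_HG_1,\tag{3.1}$$
where $G_0$, $G_1$ and $H=G_0\cap G_1$ are compact open subgroups. We allow $G=G_0=G_1$. The Bass–Serre tree has vertices $G/G_0\sqcup G/G_1$ and edges $G/H$ [Se, I.4]. Tensoring its augmented chain complex with a representation $V$ gives an exact sequence
$$0\to\operatorname{ind}_H^GV\to\operatorname{ind}_{G_0}^GV\oplus\operatorname{ind}_{G_1}^GV\to V\to0.\tag{3.2}$$

**Lemma 3.1** (compare [EP, Thm. 3.4]). *Every admissible representation $\pi$ of $G$ embeds in a representation $\Omega$ whose restriction to each of the groups $L=G_0,G_1,H$ is a finite power of $\mathcal C_L$. In particular, $\Omega$ is admissible.*

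*Proof.* Choose $G_i$-equivariant embeddings $\iota_i:\pi\to\mathcal C_{G_i}^{n_i}$ for $i=0,1$. After enlarging the $n_i$, we may assume that
$$n_0[G_0:H]=n_1[G_1:H]=n.$$
By (2.1), both targets identify with $W=\mathcal C_H^n$ as representations of $H$. Let $\rho_i$ be the resulting action of $G_i$ on $W$.

Since $W$ is injective, there are $\alpha,\beta\in\operatorname{End}_H(W)$ with $\alpha\iota_0=\iota_1$ and $\beta\iota_1=\iota_0$. As in Whitehead's lemma, consider
$$u(x,y)=\bigl(x-\beta(y+\alpha x),\ y+\alpha x\bigr).$$
It is a composite of two unipotent automorphisms of the $H$-representation $W\oplus W$. It satisfies $u(\iota_0v,0)=(0,\iota_1v)$ for $v\in\pi$.

On $\Omega=W\oplus W$, let $G_0$ act by $\rho_0\oplus\rho_0$, and let $G_1$ act by $u^{-1}(\rho_1\oplus\rho_1)u$. The two actions agree on $H$, so they define an action of $G$. It is smooth because $H$ is open. The embedding $v\mapsto(\iota_0v,0)$ is equivariant for $G_0$ and for $G_1$, hence for $G$. ∎

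**Lemma 3.2.** *A representation $\Omega$ as in Lemma 3.1 has injective dimension at most one in $\mathcal S(G)$.*

*Proof.* Let $V$ be smooth, and let $L$ be one of $G_0,G_1,H$. Shapiro's lemma gives
$$\operatorname{Ext}^i_G(\operatorname{ind}_L^GV,\Omega)=\operatorname{Ext}^i_L(V,\Omega)=0\qquad(i\geq1).$$
By (3.2), $\operatorname{Ext}^i_G(V,\Omega)=0$ for $i\geq2$. ∎

**Proposition 3.3.** *A group of the form (3.1) has property (E).*

*Proof.* Let $\pi$ be admissible, and choose $\pi\subset\Omega$ as in Lemma 3.1. We have $R^1\Gamma\Omega=0$ by Lemma 2.1, and $R^i\Gamma\Omega=0$ for $i\geq2$ by Lemma 3.2. Hence
$$R^{i+1}\Gamma\pi\simeq R^i\Gamma(\Omega/\pi)\qquad(i\geq1).$$
As $\Omega/\pi$ is admissible, the result follows by induction on $i$, starting from Lemma 2.1. ∎

### 3.2. Comparison of extension groups: questions

Let $G$ now be reductive of semisimple rank at most one.

**Question 1.** Do $\mathcal L(G)$ and $\mathcal S(G)$ give the same groups $\operatorname{Ext}^i(\tau,\pi)$ when $\pi$ is admissible? Equivalently, does $G$ have property (E)?

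**Question 2.** For $\tau,\pi\in\mathcal A^{\rm f}(G)$, are these the Yoneda extension groups of $\mathcal A^{\rm f}(G)$?

We first reduce to the setting of §3.1. Fix a uniformizer $\varpi$ of $F$. Let $C$ be the group of elements $\lambda(\varpi)$, where $\lambda$ runs over the cocharacters of the maximal split central torus. It is free abelian of finite rank, discrete, and cocompact in the centre.

Each $G/C_n$ is of the form (3.1). In semisimple rank zero it is compact. In semisimple rank one it acts on the reduced Bruhat–Tits building, which is a tree, with compact open stabilizers. The type-preserving subgroup is transitive on edges, and there are two cases:

- If all of $G$ preserves types, an edge is a fundamental domain.
- Otherwise some element inverts an edge, and an edge of the barycentric subdivision is a fundamental domain.

In both cases [Se, I.4.1] gives (3.1).

An admissible representation belongs to $\mathcal A^{\rm f}(G)$ precisely when some $C_n$ acts trivially on it, provided that its cocompact central subgroup contains some $C_n$. To avoid any dependence on this proviso, we fix the meaning of the term once and for all:

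**Convention.** In the definition of $\mathcal A^{\rm f}(G)$, the cocompact central subgroups allowed are those containing some $C_n$.

Thus $\mathcal A^{\rm f}(G)=\bigcup_n\mathcal A(G/C_n)$. A finitely generated admissible representation lies in this category by the first step in the proof of Proposition 2.4. So does one with a central character, since $A^\times$ is finite.

The category is closed under extensions. Indeed, if $c$ acts trivially on both ends of a short exact sequence, then $(c-1)^2=0$ on the middle term. Hence $c^{p^a}$ acts trivially there when $p^aA=0$.

### 3.3. Comparison of extension groups: answers

The **answer to Question 1** is positive. Each $G/C_n$ has property (E) by Proposition 3.3, so $G$ has it by Proposition 2.4. With Lemma 2.2, this proves the first assertion of Theorem 1.

The **answer to Question 2** is also positive. We use the following criterion [BBD, Prop. 3.1.16]. Let $\mathcal B$ be a Serre subcategory of an abelian category $\mathcal S$ with enough injectives. Suppose that for $X,Y\in\mathcal B$ and $i\geq1$, each class in $\operatorname{Ext}^i_{\mathcal S}(X,Y)$ is killed by a monomorphism $Y\to Y'$ in $\mathcal B$. Then $D^b(\mathcal B)\to D^b_{\mathcal B}(\mathcal S)$ is an equivalence.

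*Proof of Theorem 2.* Let $\tau,\pi\in\mathcal A^{\rm f}(G)$. For large $n$, Lemma 2.3 gives spectral sequences
$$\operatorname{Ext}^a_{G/C_n}\bigl(\tau,H^b(C_n,\pi)\bigr)\Longrightarrow\operatorname{Ext}^{a+b}_G(\tau,\pi),$$
compatible as $n$ grows. By (2.2), the terms with $b\geq1$ vanish in the colimit. Therefore
$$\operatorname{Ext}^i_G(\tau,\pi)=\varinjlim_n\operatorname{Ext}^i_{G/C_n}(\tau,\pi).$$

Consider a class in $\operatorname{Ext}^i_{G/C_n}(\tau,\pi)$. If $i=1$, it is killed by the embedding of $\pi$ in the corresponding extension, which is admissible. If $i\geq2$, it is killed by the embedding $\pi\subset\Omega$ of Lemma 3.1 for $G/C_n$, because of Lemma 3.2. The criterion applies. ∎

### 3.4. Factors isomorphic to $\mathrm{GL}_2(\mathbb Q_p)$

The second assertion of Theorem 1 follows by induction from the next proposition.

**Proposition 3.4.** *Let $A=k$ be a finite field, and let $G'$ be a $p$-adic Lie group with property (E). Put $G''=\mathrm{GL}_2(\mathbb Q_p)$. Then $G=G'\times G''$ has property (E).*

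*Proof.* Fix an admissible representation $\pi$ of $G$ and an injective resolution $J^\bullet$ in $\mathcal S(G)$. For $\sigma\in\mathcal S(G'')$ and $V\in\mathcal S(G)$, put
$$\mathcal H(\sigma,V)=\varinjlim_{U'}\operatorname{Hom}_{G''}(\sigma,V^{U'})\in\mathcal S(G'),$$
where $U'$ runs over the compact open subgroups of $G'$.

The functor $\mathcal H(\sigma,-)$ is right adjoint to the exact functor $-\boxtimes\sigma$, so it preserves injectives. Similarly, each $(J^m)^{U'}$ is injective in $\mathcal S(G'')$. Hence $\mathcal H(-,J^m)$ is exact, and the functors
$$T^j(\sigma)=H^j\bigl(\mathcal H(\sigma,J^\bullet)\bigr)$$
form a contravariant $\delta$-functor.

Call $\sigma$ *good* if, for all $j$, the representation $T^j(\sigma)$ is admissible and $\operatorname{Ext}^j_{G''}(\sigma,-)$ commutes with filtered colimits. A direct summand of a good representation is good. If two terms of a short exact sequence are good, so is the third.

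*Step 1: finitely generated admissible representations of $G''$ are good.*

Let $U\subset G''$ be compact open, and let $W$ be a finite dimensional smooth representation of $U$. Then
$$\operatorname{Ext}^j_{G''}(\operatorname{ind}_U^{G''}W,-)=H^j(U,W^*\otimes-)$$
commutes with filtered colimits, and $T^j(\operatorname{ind}_U^{G''}W)=H^j(U,W^*\otimes\pi)$. To see that the latter is admissible, resolve $W^*\otimes\pi$ by finite powers of $\mathcal C_{U'\times U}$ and use that $(\mathcal C_{U'\times U})^U=\mathcal C_{U'}$. Thus $\operatorname{ind}_U^{G''}W$ is good.

Next let $L\subset G''$ have a compact open normal subgroup $U$ with $L/U\simeq\mathbb Z$. A finite dimensional smooth representation $W$ of $L$ has a resolution
$$0\to\operatorname{ind}_U^LW\to\operatorname{ind}_U^LW\to W\to0.$$
So $\operatorname{ind}_L^{G''}W$ is good. This applies to the stabilizers of the vertices and edges of the subdivided tree. By the analogue of (3.2), every finite dimensional smooth representation of $G''$ is good.

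We recall the classification of Barthel–Livné and Breuil [BL, Br]. After a finite extension of scalars, an absolutely irreducible admissible representation of $G''$ is a constituent of
$$\operatorname{ind}_{\mathrm{GL}_2(\mathbb Z_p)\mathbb Q_p^\times}^{G''}W\big/(T-\lambda).$$
Here $W$ is finite dimensional and the Hecke operator $T-\lambda$ is injective. This quotient either is irreducible, or has length two with a character as one constituent.

Viewed over $k$, all these constituents are therefore good. Every irreducible admissible $k$-representation is a direct summand of one of them. Finally, finitely generated admissible representations of $G''$ have finite length [Em1, Thm. 2.3.8]. This completes Step 1.

*Step 2: computation of $R^i\Gamma_G\pi$.*

Let $\mathfrak a$ run over the left ideals of $k[G'']$ for which $\sigma_{\mathfrak a}=k[G'']/\mathfrak a$ is smooth and admissible. This set is closed under finite intersections.

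A smooth vector $v$ generates an admissible representation of $G$ if and only if $k[G']v$ and $k[G'']v$ are both admissible. For necessity, take invariants under a compact open subgroup of the other factor. For sufficiency, note that $k[G]v$ is a quotient of $k[G']v\boxtimes k[G'']v$. It follows that
$$\Gamma_GJ^\bullet=\varinjlim_{\mathfrak a}\Gamma_{G'}\mathcal H(\sigma_{\mathfrak a},J^\bullet).$$
By Step 1 and Lemma 2.2(2) for $G'$, we get
$$R^i\Gamma_G\pi=\varinjlim_{\mathfrak a}T^i(\sigma_{\mathfrak a}).$$

Each $J^m|_{G''}$ is a filtered union of injectives. By Step 1, it is acyclic for $\operatorname{Hom}_{G''}(\sigma_{\mathfrak a},-)$, and
$$T^i(\sigma_{\mathfrak a})=\operatorname{Ext}^i_{G''}(\sigma_{\mathfrak a},\pi)=\varinjlim_{U'}\operatorname{Ext}^i_{G''}(\sigma_{\mathfrak a},\pi^{U'}).$$
Since $\Gamma_{G''}=\varinjlim_{\mathfrak a}\operatorname{Hom}_{G''}(\sigma_{\mathfrak a},-)$, exchanging the colimits gives
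$$R^i\Gamma_G\pi=\varinjlim_{U'}R^i\Gamma_{G''}(\pi^{U'}).$$
Each $\pi^{U'}$ is an admissible representation of $G''$, and $G''$ has property (E) by §3.3. The right side therefore vanishes for $i\geq1$. ∎

### 3.5. Banach representations

Let $E/\mathbb Q_p$ be a finite extension. For a $p$-adic Lie group $L$, let $\Lambda(L)$ be the algebra of compactly supported $E$-valued measures on $L$.

Let $G$ be as in (3.1), for example semisimple of rank one. By [ST], duality is an anti-equivalence between admissible Banach representations of $G$ and $\Lambda(G)$-modules that are finitely generated over the noetherian ring $\Lambda(H)$. The representations are not assumed unitary.

**Proposition 3.5.** *For admissible Banach representations $\Pi,\Pi'$ of $G$, the Yoneda group $\operatorname{Ext}^i(\Pi',\Pi)$ in the category of admissible Banach representations equals $\operatorname{Ext}^i_{\Lambda(G)}(\Pi^*,\Pi'^*)$ for all $i$.*

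*Proof.* For compact $L$, the space $C(L,E)$ of continuous functions is injective among admissible Banach representations of $L$. Each of these embeds in a finite power of $C(L,E)$, and (2.1) holds for these spaces. The proof of Lemma 3.1 therefore embeds $\Pi$ in an admissible Banach representation $\Omega$ whose dual is free over $\Lambda(G_0)$, $\Lambda(G_1)$ and $\Lambda(H)$.

For $L$ open in $G$ we have $E[G]\otimes_{E[L]}\Omega^*=\Lambda(G)\otimes_{\Lambda(L)}\Omega^*$. So (3.2) is a free resolution of $\Omega^*$ of length one. The surjection $\Omega^*\to\Pi^*$ thus kills all classes of degree at least two. A class of degree one is killed by the extension that it defines. We conclude by the dual of the criterion in §3.3. ∎

## 4. Ordinary parts in arbitrary rank

Let $G$ be any $p$-adic reductive group and $P=MN$ a parabolic subgroup.

### 4.1. The right adjoint of parabolic induction

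Choose a decreasing sequence of compact open subgroups $K_j=N_0M_j\overline N_j$ with Iwahori decompositions and with intersection $N_0$. Choose a strictly positive central element $z\in M$. Both choices are made as in [HMS, §2].

The monoid $M^+=\{m\in M:mN_0m^{-1}\subset N_0\}$ acts on $V^{N_0}$ by
$$m\cdot v=\sum_{n\in N_0/mN_0m^{-1}}nmv,$$
and hence on $H^i(N_0,V)$. For locally admissible $V$ we have
$$H^i\operatorname{Ord}_PV=H^i(N_0,V)[z^{-1}].$$
These functors commute with filtered colimits and preserve admissibility [Em2, §§3.2–3.4].

Let $\mathbf R:\mathcal S(G)\to\mathcal S(M)$ be the right adjoint of $\operatorname{Ind}_{\overline P}^G$ [Vi]. It preserves injectives.

The action of $z$ on $V^{K_j}$ comes from an endomorphism of $\mathbf X_j=\operatorname{ind}_{K_j}^GA$. Inverting this endomorphism gives $\operatorname{Ind}_{\overline P}^G\operatorname{ind}_{M_j}^MA$. This is [HMS, Thm. B]; at pro-$p$ Iwahori level it is due to Ollivier and Vignéras [OV]. It yields a natural isomorphism
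$$\mathbf RV\simeq\varinjlim_j\ \varprojlim_zV^{K_j},\tag{4.1}$$
for which the projection $\mathbf RV\to V^{N_0}$ is $M^+$-equivariant [HMS, §4].

**Lemma 4.1** ([HMS]). *Let $\pi$ be admissible, with an injective resolution $J^\bullet$ in $\mathcal S(G)$. Then $H^i(\mathbf RJ^\bullet)\simeq H^i\operatorname{Ord}_P\pi$ as representations of $M$, naturally in $\pi$.*

*Proof.* We recall the argument, since naturality matters below. The projection $\mathbf RJ^\bullet\to(J^\bullet)^{N_0}$ induces a natural $M$-equivariant map
$$H^i(\mathbf RJ^\bullet)\to H^i(N_0,\pi)[z^{-1}].$$
Apply $\operatorname{Hom}_G(-,J^\bullet)$ to the telescope sequence
$$0\to\bigoplus_{\mathbb N}\mathbf X_j\to\bigoplus_{\mathbb N}\mathbf X_j\to\mathbf X_j[z^{-1}]\to0.$$
The groups $H^i(K_j,\pi)$ are finite. So the $\varprojlim^1$ terms vanish, and
$$H^i\Bigl(\varprojlim_z(J^\bullet)^{K_j}\Bigr)=\varprojlim_zH^i(K_j,\pi)=H^i(K_j,\pi)[z^{-1}].$$
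Pass to the colimit over $j$ and use (4.1). ∎

### 4.2. A spectral sequence

**Proposition 4.2.** *Suppose that $M$ has property (E). For admissible $\pi$ there is a spectral sequence, natural in $\pi$,*
$$E_2^{a,b}=R^a\operatorname{Ord}_P\bigl(R^b\Gamma_G\pi\bigr)\Longrightarrow H^{a+b}\operatorname{Ord}_P\pi.\tag{4.2}$$
*Its row $b=1$ is zero.*

*Proof.* Both $\operatorname{Ord}_P\circ\Gamma_G$ and $\Gamma_M\circ\mathbf R$ are right adjoint to $\operatorname{Ind}_{\overline P}^G:\mathcal L(M)\to\mathcal S(G)$. They are therefore isomorphic.

Let $J^\bullet$ be an injective resolution of $\pi$ in $\mathcal S(G)$. By Lemma 4.1, $\mathbf RJ^\bullet$ is a complex of injectives of $\mathcal S(M)$ with admissible cohomology. Lemma 2.2(2) for $M$ gives
$$H^i(\operatorname{Ord}_P\Gamma_GJ^\bullet)\simeq H^i(\Gamma_M\mathbf RJ^\bullet)\simeq H^i(\mathbf RJ^\bullet)\simeq H^i\operatorname{Ord}_P\pi.$$

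Now $\Gamma_GJ^\bullet$ is a complex of injectives of $\mathcal L(G)$ with cohomology $R^b\Gamma_G\pi$. Its hypercohomology spectral sequence for $\operatorname{Ord}_P$ is (4.2). The row $b=1$ vanishes by Lemma 2.1. ∎

### 4.3. Effaceability

**Theorem 4.3.** *Suppose that $M$ has property (E). Let $n\geq1$, and suppose that $R^b\Gamma_G$ vanishes on admissible representations for $1\leq b\leq n$. Then, on $\mathcal L(G)$, the map (1.1) is bijective for $i\leq n$ and injective for $i=n+1$.*

*Proof.* By (4.2), for admissible $\pi$ there are natural isomorphisms
$$R^i\operatorname{Ord}_P\pi\simeq H^i\operatorname{Ord}_P\pi\qquad(i\leq n).\tag{4.3}$$
We show by induction on $i$, for $1\le i\le n$, that $H^i\operatorname{Ord}_PI=0$ for every injective object $I$ of $\mathcal L(G)$.

The induction hypothesis and dimension shifting give $R^{i-1}\operatorname{Ord}_P\simeq H^{i-1}\operatorname{Ord}_P$ on $\mathcal L(G)$. For $i=1$ this holds by definition. In particular, $R^{i-1}\operatorname{Ord}_P$ commutes with filtered colimits.

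Let $\pi\subset I$ be admissible and let $x\in R^i\operatorname{Ord}_P\pi$. Since $I$ is injective, $x$ is in the image of the connecting map from $R^{i-1}\operatorname{Ord}_P(I/\pi)$. The quotient $I/\pi$ is the filtered union of the $\pi'/\pi$, where $\pi'$ is admissible and $\pi\subset\pi'\subset I$. Hence $x$ comes from $R^{i-1}\operatorname{Ord}_P(\pi'/\pi)$ for one such $\pi'$. Its image in $R^i\operatorname{Ord}_P\pi'$ is then zero. By (4.3),
$$H^i\operatorname{Ord}_PI=\varinjlim_{\pi\subset I}H^i\operatorname{Ord}_P\pi\simeq\varinjlim_{\pi\subset I}R^i\operatorname{Ord}_P\pi=0.$$

Dimension shifting now shows that (1.1) is bijective for $i\leq n$. Finally, embed $V\in\mathcal L(G)$ in an injective $I$. In degree $n+1$, the map (1.1) is the composite
$$R^{n+1}\operatorname{Ord}_PV\simeq R^n\operatorname{Ord}_P(I/V)\simeq H^n\operatorname{Ord}_P(I/V)\to H^{n+1}\operatorname{Ord}_PV.$$
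The last arrow is injective because $H^n\operatorname{Ord}_PI=0$. ∎

*Proof of Theorem 3.* The group $M$ has property (E) by §3.3 and Proposition 3.4. The remaining hypothesis of Theorem 4.3 holds for $n=1$ by Lemma 2.1. ∎

**Corollary 4.4.** *Let $M$ be as in Theorem 3.*

1. *For admissible $\pi$ there is a natural exact sequence*
$$0\to R^2\operatorname{Ord}_P\pi\to H^2\operatorname{Ord}_P\pi\to\operatorname{Ord}_P(R^2\Gamma_G\pi)\to R^3\operatorname{Ord}_P\pi\to H^3\operatorname{Ord}_P\pi.$$
2. *Let $G=\mathrm{GL}_3(\mathbb Q_p)$, and let $P$ be a maximal proper parabolic subgroup. Emerton's conjecture holds for $P$ if and only if $I_N=0$ for every injective object $I$ of $\mathcal L(G)$.*

*Proof.* Part (1) is the exact sequence of low degree terms of (4.2), whose row $b=1$ vanishes.

In part (2), $N$ has dimension two. By [Em2, §3.6], $H^i\operatorname{Ord}_P=0$ for $i>2$, and $H^2\operatorname{Ord}_PV$ is a twist of the coinvariants $V_N$. Degree one is settled by Theorem 3. So the conjecture amounts to the vanishing of $H^2\operatorname{Ord}_P$ on injectives. ∎

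## 5. Summary and comparison table

| Statement | Earlier results | Proved here |
|---|---|---|
| $\operatorname{Ext}_{\mathcal L(G)}(\tau,\pi)=\operatorname{Ext}_{\mathcal S(G)}(\tau,\pi)$ | $\mathrm{GL}_2(\mathbb Q_p)$ [Pa] and $\mathrm{SL}_2(\mathbb Q_p)$ [Ko2], with $\pi$ locally admissible | Semisimple rank $\leq1$ over any $F$, with $\pi$ admissible |
| $R^1\operatorname{Ord}_P=H^1\operatorname{Ord}_P$ on $\mathcal L(G)$ | Groups of semisimple rank one treated in [EP, Ko1] | Any $G$, with $M$ of semisimple rank $\leq1$ |
| $R^2\operatorname{Ord}_P\hookrightarrow H^2\operatorname{Ord}_P$ on $\mathcal L(G)$ | The same groups | Any $G$, with $M$ of semisimple rank $\leq1$ |

When $A$ is a field, factors $\mathrm{GL}_2(\mathbb Q_p)$ may be added to $G$ in the first row and to $M$ in the other two.
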